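\documentclass[12pt]{article}
\title{Crepant modifications of nilpotent orbits and of their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Exam}[Thm]{Example}

\def\g{{\mathfrak g}}
\def\q{{\mathfrak q}}
\def\p{{\mathfrak p}}
\def\h{{\mathfrak h}}
\def\l{{\mathfrak l}}
\def\m{{\mathfrak m}}
\def\ft{{\mathfrak t}}
\def\fu{{\mathfrak u}}
\def\z{{\mathfrak z}}
\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\B{{\mathcal B}}
\def\Ind{\operatorname{Ind}}
\def\Ad{\operatorname{Ad}}

\begin{document}
\maketitle

Fix a connected reductive complex group $G$ with Lie algebra $\g$ and a Levi subgroup $L$, and write $\z$ for the center of $\l$. A parabolic subgroup $P$ with Levi factor $L$ gives a manifold $X_P = G \times^P (\z + n(\p))$, which deforms $T^*(G/P)$ over $\z$. The Stein factorization
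$$ X_P \to Y \to \z \times \g $$
produces a normal affine cone $Y$ that depends only on $L$. Namikawa ([Na 1], Theorem 1.3) proved that $P \mapsto X_P$ is a bijection onto the set of {\em projective} crepant {\em resolutions} of $Y$. The first aim of this paper is to remove both restrictions. We classify all {\em crepant modifications} of $Y$, that is, all proper bimeromorphic crepant maps $Z \to Y$ from normal complex spaces. We do this also for the families attached to arbitrary covers of nilpotent orbits, after any base change to a complex manifold. The second aim is to decide whether projectivity can be removed at every point of $Y$. We show that it cannot.

The theorem of [Na 1], and Fu's earlier theorem on nilpotent orbits [Fu 1], have been extended in several directions. The $\mathbf Q$-factorial terminalizations of nilpotent orbit closures are generalized Springer maps ([Na 2], [Fu 2], [Lo 2]). Covers of orbits and their deformations are treated in [Ma] and [Na 4], and the chamber structure for a general conical symplectic resolution in [Na 3]. San Miguel Malaney [SM] found the projective crepant partial resolutions of the nilpotent cone. Closest to us, Bellamy and Gannon ([B-G], Theorem 1.4) found those of $Y$ when $L$ is a maximal torus. These results concern projective morphisms. For conical symplectic varieties this is a real restriction, since non-projective crepant resolutions occur for hypertoric varieties [A-P], hyperpolygon spaces [Hu] and many quiver varieties [Ka-S].
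\vspace{0.2cm}

In the situation of the first paragraph, our main theorem (= Theorem 2.6) reads as follows.

{\em The crepant modifications of $Y$ are in one-to-one correspondence, $Q \mapsto X_Q$, with all parabolic subgroups $Q$ containing $L$. Each of them is algebraic and projective over $Y$. The space $X_Q$ dominates $X_{Q'}$ if and only if $Q \subset Q'$, and it is smooth if and only if $L$ is a Levi factor of $Q$. The germ of $Y$ at its vertex has no other crepant modifications.}
\vspace{0.2cm}

The full statement allows the zero orbit of $\l$ to be replaced by any nilpotent cover. In particular, every crepant modification of a normalized nilpotent orbit closure, or of a cover of it, is a generalized Springer map (Corollary 2.3). After a base change $S \to \z$, the crepant modifications are classified by compatible systems of parabolic subgroups of centralizers, and they are projective locally over $S$ (Theorem 2.5). The spaces in these lists come from the familiar induction construction. What is new is that the lists are complete with no assumption of projectivity, $\mathbf Q$-factoriality or algebraicity.

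One would like the conclusion to be local on $Y$, and not only on $S$. Theorem 3.2 shows that this is false, already for the varieties of [Na 1]. For $G = E_8$ and $L$ of type $A_4 + A_2$, some germ of $Y$ has a non-projective crepant resolution, and so has a six-dimensional Slodowy variety. As an application of Theorem 2.5, we also count the crepant resolutions of the multiplicative analogue $G \times_{T/W} T$. There non-projective ones occur exactly in type $C$ (Example 3.3).

With no ample line bundle at hand, we cannot run a sequence of flops as in [Na 1]. We use the moment map instead. The group $G$ acts on $Z$, and some point $z$ over the vertex has a parabolic stabilizer $Q = MU$. Near $z$ we split off the directions of $T^*(G/Q)$. A central cocharacter of $M$ acts trivially on the remaining factor, because its Hamiltonian is algebraic over the base. This factor turns out to be finite over $S \times \m$, and $Z$ is induced from it (Theorem 1.1). The argument follows the pattern of the local structure theorems for group actions and for Hamiltonian actions ([B-L-V], [Lo 1]). Attracting sets of torus actions on symplectic resolutions were used in [Ka] and [Fu 1]. Sections 1 and 2 use no minimal model theory, no Poisson deformation theory and no case analysis.
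\vspace{0.3cm}

{\bf Preliminaries}

We fix a maximal torus $T$ of $G$, with Lie algebra $\ft$ and Weyl group $W$, and we identify $\g$ with $\g^*$ by an invariant form $\langle\;,\;\rangle$. Levi subgroups contain $T$. For a Levi subgroup $M$, the adjoint quotient is $\chi_M : \m \to \ft/W_M$. Complex spaces are reduced and Hausdorff.
\vspace{0.2cm}

(P.1) {\em Crepant modifications}: A {\em modification} of a normal complex space $Y$ is a proper bimeromorphic holomorphic map $f : Z \to Y$ with $Z$ normal. Its fibers are connected. We identify modifications which are isomorphic over $Y$. Such an isomorphism is unique, so modifications can be glued. Assume that, locally on $Y$, the smooth part $Y_{reg}$ carries a nowhere vanishing holomorphic form $\Omega$ of top degree. We call $f$ {\em crepant} if $f^*\Omega$ has neither zeros nor poles on $Z_{reg}$, and a {\em crepant resolution} if in addition $Z$ is smooth. We need three facts.

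(a) {\em A crepant modification is an isomorphism over $Y_{reg}$.} Indeed, over a manifold the exceptional set has pure codimension one, and the Jacobian vanishes along it.

(b) {\em Assume that $\Omega$ is holomorphic on a resolution of $Y$. Then vector fields, Poisson structures and holomorphic actions of connected Lie groups lift from $Y$ to every crepant modification $Z$.} By [Ke-S], Theorem 1.4, the assumption implies that, locally on $Y$, every holomorphic form on $Y_{reg}$ extends to any resolution, and hence to $Z_{reg}$. Contraction with $\Omega$ identifies polyvector fields with forms, both on $Y_{reg}$ and on $Z_{reg}$. So polyvector fields lift to $Z_{reg}$, and they act on $\mathcal O_Z$ by normality. As $f$ is proper, a lifted flow exists as long as the original one does. A connected group is generated by one-parameter subgroups, so its action lifts. The lift is holomorphic, as one sees in coordinates $\exp(a_1\xi_1)\cdots\exp(a_r\xi_r)$.

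(c) {\em Let $V_1, V_2$ be normal spaces which are finite over a space $B$. Let $B^\circ \subset B$ be the complement of an analytic subset, with dense preimage in both $V_i$. Then an isomorphism of $V_1$ and $V_2$ over $B^\circ$ extends over $B$.} Indeed, by Riemann's extension theorem the direct image of $\mathcal O_{V_i}$ consists of the sections over $B^\circ$ which are locally bounded over $B$.
\vspace{0.2cm}

(P.2) {\em Nilpotent covers and induction}: A {\em nilpotent cover} for $L$ is a variety $A = \mathrm{Spec}\,\C[\tilde O]$, where $\tilde O$ is an $L$-homogeneous finite cover of a nilpotent orbit in $\l$. It is normal and contains $\tilde O$ as an open orbit. The moment map $\mu : A \to \l$ is finite, and the connected center $Z(L)^\circ$ acts trivially. The Kostant-Kirillov form is symplectic on $A_{reg}$ and holomorphic on a resolution. There is a $\C^*$-action, commuting with $L$, for which $\mu$ has weight two. It contracts $A$ to the single point of $\mu^{-1}(0)$, the {\em vertex}. See [B-K], \S 1 and [Ma], \S 3.

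Let $Q = MU$ be a parabolic subgroup containing $T$, with opposite unipotent radical $U^-$. For an $M$-space $V$ with an equivariant map $\mu : V \to \m$, put
$$ \Ind_Q^G V := G \times^Q (V \times_{\m} \q), \qquad \mu([g,v,x]) := \Ad_g x. $$
Induction is transitive. If $V$ is Poisson with moment map $\mu$, so is $\Ind_Q^G V$, being the Hamiltonian reduction of $T^*G \times V$ by $Q$. Over each translate of the big cell of $G/Q$ it is the Poisson space $T^*U^- \times V$.
\vspace{0.2cm}

(P.3) {\em The families}: Let $A$ be a nilpotent cover for $L$, let $S$ be a connected complex manifold of dimension $d \geq 0$, and let $\phi : S \to \z$ be holomorphic. We map $S \times A$ to $\l$ by $(s,a) \mapsto \phi(s) + \mu(a)$. For a parabolic subgroup $P$ with Levi factor $L$, put
$$ X_P := \Ind_P^G (S \times A), $$
and let $p : X_P \to S$ be the projection. The map $(p,\mu) : X_P \to S \times \g$ is projective. We write $X_P \to Y \to S \times \g$ for its Stein factorization. The space $Y$ is normal. When the group is not $G$, we indicate it by a superscript. The setting of [Na 1] is the case where $A$ is a point, $S = \z$ and $\phi = \mathrm{id}$.

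Let $G_s \supset L$ be the centralizer of $\phi(s)$. Note that $G_{s'} \subset G_s$ for $s'$ near $s$. For a Levi subgroup $H$, put
$$ \B_H := \{(s,x) \in S \times \h ;\; \chi_H(x) = \chi_H(\phi(s))\}. $$
Then $(p,\mu)$ takes values in $\B_G$. The next lemma is standard.

\begin{Lem}
Assume that $G_s \subset H$ for all $s \in S$. Then
$$ \B_G = G \times^H \B_H, \qquad X_P = G \times^H X^H_{P \cap H}, \qquad Y = G \times^H Y^H. $$
\end{Lem}

{\em Proof}. Let $\h^\circ$ be the set of $x \in \h$ acting invertibly on $\g/\h$. The source and the target of
$$ G \times^H \h^\circ \to \g \times_{\ft/W} \chi_H(\h^\circ) $$
are \'etale over $\g$, and the map is bijective by the Jordan decomposition. So it is an isomorphism, and a base change gives the first equality.

For the second, we check that the preimage of $\B_H$ in $X_P$ is $X^H_{P \cap H}$. Let $[g,(s,a),x]$ lie in this preimage. After conjugation by $P$, the semi-simple part of $x$ is $\phi(s)$, so $x \in \h$. Since $\Ad_g \phi(s)$ is $H$-conjugate to $\phi(s)$, we get $g \in HG_s = H$. The third equality follows by Stein factorization. Q.E.D.
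\vspace{0.2cm}

From now on we assume that
$$ S^\circ := \{ s \in S ;\; G_s = L \} $$
is not empty. It is then dense and connected. Over $S^\circ$, both $X_P$ and $Y$ equal $G \times^L (S^\circ \times A)$. Hence $Y$ is independent of $P$ by (P.1)(c). The assumption loses nothing. If the general $G_s$ is a larger group $L'$, replace $L$ by $L'$, and $A$ by the Stein factorization of $\Ind_{P \cap L'}^{L'} A \to \l'$. By Lemma 0.1 and (P.1)(c), this does not change $Y$.

The fiber $X_{P,s}$ is irreducible of dimension $2n := \dim A + \dim G/L$. Its image in $\g$ is the closure of an adjoint orbit $O_s$ of the same dimension, by [L-S] and Lemma 0.1. The preimage of $O_s$ in $X_{P,s}$ is thus a single open orbit. Along the union of these orbits, $X_P$ is smooth and $X_P \to Y$ is an open embedding. There the Poisson structure is given by the relative Kostant-Kirillov form $\omega$. In local coordinates on $S$ we put
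$$ \Omega := \omega^n \wedge ds_1 \wedge \dots \wedge ds_d. $$
This form depends only on the $G$-action and on $(p,\mu)$. By the local description in (P.2), it has no zeros or poles on $(X_P)_{reg}$. The same then holds on every normal space of which $X_P$ is a modification, in particular on $Y$.

Let $\hat A \to A$ be an $L$-equivariant resolution. Then $\hat X := \Ind_P^G(S \times \hat A)$ is a resolution of $Y$ on which $\Omega$ is holomorphic. So (P.1)(b) applies to $Y$. Moreover, $\hat X \to S$ is a submersion with connected fibers.

\section{}

In this section we give a criterion for a Hamiltonian space to be induced. Let $Z$ be a normal Poisson complex space with a holomorphic $G$-action and an equivariant moment map $\mu : Z \to \g$. Thus $\xi \in \g$ acts by the vector field $\xi_Z = \{\mu_\xi, \cdot\}$, where $\mu_\xi = \langle \mu, \xi \rangle$. Let $p : Z \to S$ be a $G$-invariant holomorphic map to a ball with center $0$. We assume the following.

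(i) The map $(p,\mu) : Z \to S \times \g$ is proper, the functions from $S$ are Poisson central, and $\chi_G \circ \mu = \kappa \circ p$ for a holomorphic map $\kappa : S \to \ft/W$ with $\kappa(0) = 0$.

(ii) The fiber $F := (p,\mu)^{-1}(0,0)$ is connected. It contains a point $z$ whose stabilizer is a parabolic subgroup $Q = MU$ containing $T$.

(iii) There is a nilpotent orbit $O$ such that $Z_0 := p^{-1}(0)$ has pure dimension $\dim O$ and $Z_0 \cap \mu^{-1}(O)$ is dense in $Z_0$.

\begin{Thm}
After shrinking $S$, there is a normal $M$-space $V$, finite over $S \times \m$, such that $Z \cong \Ind_Q^G V$ as a $G$-space over $S \times \g$.
\end{Thm}

The following lemma will let us pass from a neighborhood of $F$ to whole fibers of $p$.

\begin{Lem}
Let $H$ be a Levi subgroup, and let $C$ be a closed $H$-stable subset of $\mu^{-1}(\h)$ which does not meet $F$. Then $p(C)$ misses a neighborhood of $0$.
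\end{Lem}

{\em Proof}. The image of $C$ in $S \times \h$ is closed and $H$-stable, and it does not contain $(0,0)$. Suppose it contains points $(s_i,x_i)$ with $s_i \to 0$. The closure of each $H$-orbit in $\h$ meets $\ft$, so we may take $x_i \in \ft$. Then $\chi_G(x_i) = \kappa(s_i) \to 0$. Hence $x_i \to 0$, which is a contradiction. Q.E.D.
\vspace{0.2cm}

{\em Proof of Theorem 1.1}. Choose a cocharacter $\lambda$ of the center of $M$ with positive weights on $\fu$, and let $h \in \ft$ be its generator. The fixed locus $Z^\lambda$ is a closed $M$-stable analytic subset of $\mu^{-1}(\m)$. Put $k := \dim U$.
\vspace{0.12cm}

{\em Step 1: a slice at $z$}. Let $\xi_1, \dots, \xi_k$ be a basis of $\fu^-$ with $\lambda$-weights $-m_1, \dots, -m_k$, where $m_i > 0$. Put $y_i := \mu_{\xi_i}$. These functions are the coordinates of the $\fu$-component of $\mu$, and $h_Z(y_i) = m_i y_i$. The fields $(\xi_i)_Z$ are linearly independent at $z$. By averaging over the circle $\lambda(S^1)$, we find germs $x_1, \dots, x_k$ vanishing at $z$ such that
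$$ h_Z(x_i) = -m_i x_i, \qquad \{y_i,x_j\}(z) = \delta_{ij}. $$
Since $\mu(z) = 0$, we have $\{y_i,y_j\}(z) = 0$. Write $(c_1, \dots, c_{2k}) = (x,y)$. The matrix $(\{c_i,c_j\})$ is then invertible near $z$, and we denote its inverse by $(C^{ij})$.

We recall the lemma of Zariski and Rossi (cf. [Fi], 2.12). If vector fields $\theta_1, \dots, \theta_l$ and functions $f_1, \dots, f_l$ vanishing at $z$ satisfy $\det(\theta_i f_j)(z) \neq 0$, then the flows of the $\theta_i$ identify the germ $(Z,z)$ with the product of $(\C^l,0)$ and the subspace defined by $(f_1, \dots, f_l)$. Therefore the germs
$$ Z^+ := \{x = 0\}, \qquad Z' := \{x = y = 0\} $$
are normal, of codimensions $k$ and $2k$, and $U^- \times Z^+ \to Z$ is an isomorphism near $(1,z)$.
\vspace{0.12cm}

{\em Step 2: $Z'$ is the germ of $Z^\lambda$}. On $Z'$, the map $\mu$ takes values in $\m \oplus \fu^-$. So its $\m$-component $\mu_\m$ satisfies $\chi_G(\mu_\m) = \chi_G(\mu) = \kappa \circ p$. The linear form $\langle \cdot, h \rangle$ lies in $\C[\m]^M$, which is integral over $\C[\g]^G$. Hence the element $\mu_h$ of the domain $\mathcal O_{Z',z}$ is integral over $\mathcal O_{S,0}$.

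For $b \in \mathcal O_{Z,z}$, consider the Dirac bracket with $b$:
$$ \delta(a) := \{a,b\} - \sum_{i,j} \{a,c_i\}\, C^{ij}\, \{c_j,b\}. $$
This derivation kills the $c_i$ and the functions from $S$. It therefore induces an $\mathcal O_{S,0}$-linear derivation of $\mathcal O_{Z',z}$. In characteristic zero, such a derivation kills the integral element $\mu_h$. On the other hand, $\{\mu_h,c_i\} = h_Z(c_i)$ is a multiple of $c_i$, so $\delta(\mu_h) = h_Z(b)$ on $Z'$. As $b$ is arbitrary, $h_Z$ vanishes along $Z'$, that is, $Z' \subset Z^\lambda$. The opposite inclusion holds near $z$ because the $c_i$ have non-zero weights.
\vspace{0.12cm}

{\em Step 3: the attracting set}. By Step 2 and averaging, we can complete $(x,y)$ to a closed embedding $(x,y,w)$ of a neighborhood of $z$ into a polydisc, with $h_Z(w_j) = 0$ for all $j$. The flow of $h_Z$ is linear in these coordinates. As $a > 0$ tends to $0$, $\lambda(a)$ moves a point $(0,y,w)$ of $Z^+$ to the point $(0,0,w)$ of $Z'$. So $(y,w)$ embeds $Z^+$ in $\C^k \times Z'$. Both germs are irreducible of the same dimension, so this embedding is an isomorphism. Conversely, a trajectory which converges to a point of $Z'$ eventually lies in $Z^+$, because the $x_i$ have negative weights.

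Hence $z$ has a normal open neighborhood $V_0$ in $Z^\lambda$ with the following property. For $v \in V_0$ and $u \in \fu$, there is a unique point $j(v,u) \in Z$ such that
\begin{equation}\label{j}
\lim_{a \to 0} \lambda(a)\, j(v,u) = v, \qquad \mu(j(v,u)) = \mu(v) + u,
\end{equation}
and $j$ is holomorphic. We have just shown this for small $u$. The general case follows from the formula $j(v,u) = \lambda(a)^{-1} j(v, \Ad_{\lambda(a)} u)$. By Step 1, the map
\begin{equation}\label{chart}
U^- \times V_0 \times \fu \to Z, \qquad (g,v,u) \mapsto g\, j(v,u)
\end{equation}
is an isomorphism near $(1,z,0)$. It commutes with the maps to $S$.
\vspace{0.12cm}

{\em Step 4: $F = Gz$}. Shrink $V_0$. By (iii) and (\ref{chart}), the space $V_0 \cap Z_0$ has pure dimension $\dim O - 2k$, and the points $v$ for which $\mu(v) + \fu$ meets $O$ are dense in it. For such a point, $O$ lies in the image of $\Ind_Q^G(M\mu(v))$. Hence
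$$ \dim M\mu(v) \geq \dim O - 2k. $$

The group $M$ fixes $z$. By averaging over a maximal compact subgroup, we may assume that $V_0$ has an embedding into the rational $M$-module $T_z Z^\lambda$ which intertwines the vector fields of $\m$. Adding $\mu$ as a second component, we get an embedding $\iota : V_0 \to T_z Z^\lambda \oplus \m$ with the same property.

Let $D$ be an irreducible component of $V_0 \cap Z_0$. Take $v \in D$ as above, lying on no other component. A neighborhood of $\iota(v)$ in the orbit $M\iota(v)$ lies in $\iota(D)$. So
$$ \dim D \geq \dim M\iota(v) \geq \dim M\mu(v) \geq \dim D. $$
Since $D$ is irreducible, $\iota(D)$ lies in the affine variety $\overline{M\iota(v)}$. Moreover, $M\iota(v)$ is a finite cover of the nilpotent orbit $M\mu(v)$. By (P.2), $\C[M\iota(v)]$ is a finite $\C[\m]$-module, and hence so is its subalgebra $\C[\overline{M\iota(v)}]$. Thus $\mu$ has finite fibers on $D$.

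It follows that $z$ is an isolated point of $F \cap Z^\lambda$. A point $g\,j(v,u)$ lies in $F$ only if $u = 0$ and $v \in F$. So, by (\ref{chart}), the compact orbit $Gz$ is open in $F$. As $F$ is connected, $F = Gz$.
\vspace{0.12cm}

{\em Step 5: the space $V$}. Shrink $V_0$ so that $V_0 \cap F = \{z\}$ and $(p,\mu)$ has discrete fibers on $V_0$. The Stein factorization of $Z^\lambda \to S \times \m$ is a Stein space, and $\{z\}$ is a connected component of the fiber over $(0,0)$. So there is a holomorphic function $\gamma$ on $Z^\lambda$ which is $0$ at $z$ and $1$ on the rest of $F \cap Z^\lambda$. By averaging we make $\gamma$ invariant under $M$. The sets
$$ V := MV_0 \cap \{|\gamma| < 1/2\}, \qquad \{|\gamma| > 1/2\} $$
are disjoint, $M$-stable and open in $Z^\lambda$, and they cover $F \cap Z^\lambda$. By Lemma 1.2 they cover $Z^\lambda$ once $S$ is shrunk. Then $V$ is closed in $Z$. It is normal, and it is proper over $S \times \m$ with discrete fibers, hence finite. Its only point over $(0,0)$ is $z$.

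Since $M$ commutes with $\lambda$, the conditions (\ref{j}) define a holomorphic map $j$ on all of $V \times \fu = V \times_\m \q$. For $g \in Q$, the element $\lambda(a) g \lambda(a)^{-1}$ tends to the image of $g$ in $M$. So $j$ is $Q$-equivariant, by uniqueness. We obtain a proper $G$-equivariant map
$$ \psi : \Ind_Q^G V \to Z $$
over $S \times \g$. By Step 4 it maps $\psi^{-1}(F) = G/Q$ bijectively to $F$. By (\ref{chart}) it is a local isomorphism along $G/Q$. So the $G$-stable open set over which $\psi$ is an isomorphism contains $F$. Lemma 1.2, applied to its complement, completes the proof. Q.E.D.

\section{}

We return to the family $Y \to S$ of (P.3), and fix a crepant modification $f : Z \to Y$. By (P.1)(b), the $G$-action and the Poisson structure lift to $Z$. To apply Theorem 1.1 we must know that the fibers of $Z \to S$ have no exceptional components. This is a form of inversion of adjunction, and we prove it directly by comparing volumes.

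\begin{Lem}
For every $s \in S$, the preimage of $O_s$ in the fiber $Z_s$ is a single orbit of dimension $2n$, and it is dense in $Z_s$.
\end{Lem}

{\em Proof}. The first claim follows from (P.1)(a), since $Y$ is smooth along the open orbit of $Y_s$. For the second, take coordinates on $S$ centered at $s$. Suppose that an irreducible component $E$ of $Z_s$ does not meet $\mu^{-1}(O_s)$. Its codimension in $Z$ is at most $d$. Choose a smooth point of $E$ lying on no other component. Take a small compact neighborhood $K$ of this point in $Z$, inside a chart embedded in some $\C^N$, with $K \cap Z_s \subset E$. Put
$$ K_r := K \cap \{|p| \leq r\}, \qquad I(r) := \int_{K_r} |\Omega|^2. $$

We first bound $I(r)$ from below. The letter $c$ stands for positive constants. Each coordinate form of degree $\dim Z$ on $\C^N$ restricts to a holomorphic multiple of $\Omega$, because $f$ is crepant and $Z$ is normal. So, on $K$, the measure $|\Omega|^2$ is at least $c$ times the Euclidean volume. Since $p$ is Lipschitz and vanishes on $E$, the set $K_r$ contains at least $c\, r^{-2\dim E}$ disjoint balls of $Z$ of radius $cr$, centered on $E$. By Lelong's inequality, each has volume at least $c\, r^{2\dim Z}$. Hence $I(r) \geq c\, r^{2d}$ for small $r$.

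On the other hand, let $\hat K_r$ be the preimage of $f(K_r)$ in the resolution $\hat X$ of (P.3). As $r \to 0$, these compact sets decrease to a subset of $\hat X_s \setminus \mu^{-1}(O_s)$, which has measure zero in the connected manifold $\hat X_s$. The form $\Omega$ is holomorphic on $\hat X$, and $\hat X \to S$ is a submersion. So Fubini's theorem, in finitely many product charts, gives
$$ I(r) \leq \int_{\hat K_r} |\Omega|^2 = o(r^{2d}). $$
This is a contradiction. Q.E.D.

\begin{Prop}
Let $s \in S$ and $H := G_s$. After replacing $S$ by a small ball around $s$, we have
$$ Z \cong G \times^H \Ind_Q^H V, $$
where $Q = MU$ is a parabolic subgroup of $H$ containing $T$, and $V$ is a normal $M$-space finite over $S \times \m$.
\end{Prop}

{\em Proof}. Near $s$ we have $Y = G \times^H Y^H$ by Lemma 0.1. As $G$ acts on $Z$, we have $Z = G \times^H Z^H$. Locally, $f$ is the product of $Z^H \to Y^H$ with a manifold, so $Z^H$ is a crepant modification of $Y^H$. We may thus assume that $H = G$. Subtracting the central element $\phi(s)$ from $\phi$ and $\mu$, we may also assume that $\phi(s) = 0$.

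Condition (i) of Section 1 is clear, and (iii) is Lemma 2.1. The fiber of $X_P$ over $(s,0)$ is $G/P$. So $Y$ has only one point over $(s,0)$, and $F$ is connected.

It remains to find the point $z$. Let $F_0$ be a minimal non-empty $G$-stable closed analytic subset of $F$. By minimality, it is a connected manifold. By the Chow lemma [Hi], $Z$ is dominated, locally over $Y$, by a projective modification. So $F_0$ is an image of a projective variety, and hence is Moishezon. It is therefore a complete algebraic space [Ar], and $\mathrm{Aut}^\circ(F_0)$ is an algebraic group acting algebraically (cf. [Fj]). The group $Z(G)^\circ$ acts trivially on $X_P$, and hence on $Z$. A holomorphic homomorphism from a semi-simple group to an algebraic group is algebraic. So $G$ acts algebraically on $F_0$ and has a closed orbit. This orbit is complete, so it is a flag variety, and we let $z$ be a $T$-fixed point on it. Now Theorem 1.1 applies. Q.E.D.

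\begin{Cor}
Let $A$ be a nilpotent cover for $L$. Every crepant modification $A' \to A$ has the form
$$ A' = \Ind_R^L A_1, $$
where $R \subset L$ is a parabolic subgroup with Levi factor $L_1 \supset T$, the variety $A_1$ is a nilpotent cover for $L_1$, and $A' \to A \to \l$ is the Stein factorization of the moment map. In particular, $A' \to A$ is algebraic and projective.
\end{Cor}

{\em Proof}. Apply Proposition 2.2 with $G = L$ and $S$ a point. We get $A' = \Ind_R^L V$, where $V$ is normal, connected and finite over the nilpotent cone of $\l_1$. The image of $V$ is the closure of an orbit. The preimage $\tilde O_1$ of that orbit is connected, and all orbits in it are open, so it is a homogeneous finite cover. By (P.1)(c), $V = \mathrm{Spec}\,\C[\tilde O_1]$. The map $A' \to A$ is algebraic on the open orbit by equivariance, and hence everywhere. Q.E.D.
\vspace{0.2cm}

Conversely, every such Stein factorization is crepant by (P.3). So $A$ has no crepant modification other than itself exactly when it is birationally rigid in the sense of [Lo 2] and [Ma]. This holds, for instance, when $A$ is a point.

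For each crepant modification $A'$ of $A$ we fix one presentation $A' = \Ind_R^L A_1$. For $A' = A$ we have $R = L$. Let $o' \in A'$ be the point over $eR \in L/R$ given by the vertex of $A_1$ and $0 \in \mathrm{Lie}(R)$. Its stabilizer is $R$. Put
$$ Z^\circ(A') := G \times^L (S^\circ \times A'). $$
This space has a projection to $G/R$, and a section $\sigma(s) := [1,s,o']$ over $S^\circ$.

Let $Q = MU$ be a parabolic subgroup of $G$ with $Q \cap L = R$. Then $M \cap L = L_1$. Let $Y^M$ be the space which (P.3) attaches to the group $M$ and the data $(L_1, A_1, S, \phi)$. We define
$$ X_Q = X_Q(A') := \Ind_Q^G Y^M. $$
It is normal and finite over $G/Q \times S \times \g$. For $A' = A$ and $Q = P$, it is the space $X_P$ of (P.3).

\begin{Lem}
(1) $X_Q$ is a projective crepant modification of $Y$. Over $S^\circ$ it equals $Z^\circ(A')$, and there its map to $G/Q$ is the composite $Z^\circ(A') \to G/R \to G/Q$.

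(2) The section $\sigma$ extends to a section of $X_Q \to S$, and the stabilizer of $\sigma(s)$ is $Q \cap G_s$.

(3) Over a neighborhood of $s \in S$, one has $X_Q \cong G \times^{G_s} X^{G_s}_{Q \cap G_s}$.
\end{Lem}

{\em Proof}. (1): Choose a parabolic subgroup $P_1 \subset Q$ with Levi factor $L_1$. Then $P_1 \cap L = R$. By transitivity, $X_1 := \Ind_{P_1}^G (S \times A_1)$ is a modification of $X_Q$. It is an isomorphism over $S^\circ$, because there $M \cap G_s = L_1$. By Lemma 0.1 with $H = L$, the part of $X_1$ over $S^\circ$ is $Z^\circ(A')$. So the Stein factorization of $X_Q \to S \times \g$ agrees with $Y$ over $S^\circ$, and it equals $Y$ by (P.1)(c). The form $\Omega$ has no zeros or poles on $X_1$, and hence none on $X_Q$.

(2): Let $o_1$ be the vertex of $A_1$. The extension is the image of the section $s \mapsto [1,(s,o_1),\phi(s)]$ of $X_1$. The point $\sigma(s)$ lies over the point $(eQ,s,\phi(s))$ of $G/Q \times S \times \g$, whose stabilizer is $Q \cap G_s$. This group is parabolic in $G_s$, hence connected. So it fixes each point of the finite fiber.

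(3): Put $H = G_s$. The right hand side is finite over $G \times^H (H/(Q \cap H) \times \B_H)$. By Lemma 0.1 this space is closed in $G/Q \times \B_G$. The two sides agree over $S^\circ$, so (P.1)(c) applies. Q.E.D.
\vspace{0.2cm}

A {\em compatible system} for $A'$ is a family of parabolic subgroups $Q_s \subset G_s$, indexed by $s \in S$, such that for each $s$
$$ Q_s \cap L = R, \qquad Q_{s'} = Q_s \cap G_{s'} \quad \text{for all } s' \text{ near } s. $$

\begin{Thm}
The crepant modifications of $Y$ are in one-to-one correspondence with the pairs consisting of a crepant modification $A'$ of $A$ and a compatible system $(Q_s)$ for $A'$. Over a neighborhood of $s$, the modification attached to such a pair is $X_Q(A')$, where $Q$ is any parabolic subgroup of $G$ with $Q \cap G_s = Q_s$. In particular, every crepant modification of $Y$ is projective locally over $S$.
\end{Thm}

{\em Proof}. Let $Z \to Y$ be a crepant modification. Over $S^\circ$ it has the form $G \times^L Z_1$, where $Z_1$ is a crepant modification of $S^\circ \times A$. By (P.1)(b), the coordinate vector fields of a polydisc in $S^\circ$ lift to $Z_1$. Their flows identify $Z_1$, over this polydisc, with the product of the polydisc and a crepant modification $A'$ of $A$. Since $S^\circ$ is connected, $A'$ does not depend on the polydisc. By gluing, the part of $Z$ over $S^\circ$ is $Z^\circ(A')$.

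We next show that, near any point $s_0 \in S$, the space $Z$ is one of the $X_Q(A')$. Each parabolic subgroup of $G_{s_0}$ is the intersection of $G_{s_0}$ with a parabolic subgroup of $G$. So, by Lemma 2.4 (3) and Proposition 2.2, we may assume that $G_{s_0} = G$, that $S$ is a ball, and that there is a $G$-equivariant map $\rho : Z \to G/Q$ to a flag variety such that $(\rho,p,\mu)$ is finite.

For $s \in S^\circ$, the point $\rho(\sigma(s))$ is fixed by $R$. There are only finitely many $T$-fixed points, so it does not depend on $s$. We take it as the base point of $G/Q$, so that $R \subset Q$. The set $\rho(S^\circ \times A')$ is connected and fixed pointwise by $Z(L)^\circ$. The components of the fixed locus of $Z(L)^\circ$ in $G/Q$ are $L$-orbits. Hence
$$ \rho(S^\circ \times A') \subset L/(Q \cap L). $$
The orbit $L\sigma(s) = L/R$ lies in one fiber of $(p,\mu)$, so $\rho$ is finite on it. This forces $Q \cap L = R$.

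Let $\lambda_1$ be a central cocharacter of $L_1$ with positive weights on the nilradical of $\mathrm{Lie}(R)$. As $a \to 0$, $\lambda_1(a)$ retracts the fiber of $A' \to L/R$ over $eR$ onto $A_1$, which is a connected set of fixed points containing $o'$. In $L/R$, the point $eR$ is an isolated fixed point, and no other point flows to it. So $\rho(s,\cdot)$ sends $A_1$, and then the whole fiber, to $eR$. By equivariance, $\rho$ is over $S^\circ$ the composite $Z^\circ(A') \to G/R \to G/Q$. Now Lemma 2.4 (1) and (P.1)(c) give $Z \cong X_Q(A')$.

We return to the original $S$. By Lemma 2.4 (2), $\sigma$ extends to a section of $Z \to S$, and the stabilizers $Q_s$ of the points $\sigma(s)$ form a compatible system. By Lemma 2.4 (3), the pair $(A',(Q_s))$ determines $Z$ locally over $S$, and hence globally.

Conversely, let such a pair be given. Cover $S$ by open sets $S_i$ on which $Q_s = Q_i \cap G_s$ for a fixed parabolic subgroup $Q_i$ of $G$. By Lemma 2.4 (3), the modifications $X_{Q_i}$ and $X_{Q_j}$ agree over $S_i \cap S_j$. So they glue to a crepant modification with the given invariants. Q.E.D.
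\vspace{0.2cm}

The device of recovering a parabolic subgroup from a limit of points in the general fibers comes from the injectivity part of [Na 1], Theorem 1.3. We can now prove the main theorem.

\begin{Thm}
Let $A$ be any nilpotent cover for $L$, and let $S = \z$ and $\phi = \mathrm{id}$.

(1) The map $(A',Q) \mapsto X_Q(A')$ is a bijection from the set of pairs, where $A' = \Ind_R^L A_1$ is a crepant modification of $A$ and $Q \subset G$ is a parabolic subgroup with $Q \cap L = R$, to the set of crepant modifications of $Y$. All of these are algebraic and projective over $Y$. If $A$ is birationally rigid, they correspond to the parabolic subgroups containing $L$.

(2) Every crepant modification of the germ of $Y$ at its vertex comes from exactly one of them.

(3) $X_Q(A')$ dominates $X_{Q'}(A')$ if and only if $Q \subset Q'$.

(4) $X_Q(A')$ is smooth if and only if $A_1$ is smooth and $L_1$ is a Levi factor of $Q$.
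\end{Thm}

{\em Proof}. (1): Let $(Q_s)$ be a compatible system, and let $s \in \z$. For $0 < a \leq 1$ we have $G_{as} = G_s$, so $Q_{as}$ is locally constant in $a$. For small $a$ it equals $Q_0 \cap G_s$. Hence $Q_s = Q_0 \cap G_s$ for all $s$, and the claim follows from Theorem 2.5.

(2): The $\C^*$-action on $A$ gives an action on $X_P$, and on $Y$, for which $(p,\mu)$ has weight two. Let $Z$ be a crepant modification of $N := \{|(p,\mu)| < \epsilon\} \subset Y$. The generator of the action lifts to $Z$. So, for $0 < a \leq 1$, the pull-back $a^*Z$, which is a modification of $a^{-1}N$, agrees with $Z$ over $N$. These pull-backs glue to a crepant modification of $Y$ extending $Z$. The extension is unique, because every crepant modification of $Y$ is $\C^*$-equivariant.

(3): If $Q \subset Q'$, then the Stein factorization of $X_Q \to G/Q' \times \z \times \g$ is $X_{Q'}$, by (P.1)(c). Conversely, a morphism $X_Q \to X_{Q'}$ over $Y$ is $G$-equivariant and preserves $\sigma$. Comparing the stabilizers of $\sigma(0)$, we get $Q \subset Q'$.

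(4): The space $X_Q$ is smooth if and only if $Y^M$ is smooth. By (P.3), $Y^M$ has a crepant modification one of whose fibers is a flag variety of $M$ with Levi factor $L_1$. If $Y^M$ is smooth, this fiber is a point by (P.1)(a), so $M = L_1$. When $M = L_1$, we have $Y^M = \z \times A_1$. Q.E.D.

\section{}

By Theorem 2.6 (2), all crepant modifications of the germ of $Y$ at the vertex are projective. In this section we show that this fails at other points. We flop only a part of an exceptional locus. This construction is classical, and it was applied to quiver varieties in [Ka-S].

Let $X \stackrel{\pi}\to \bar X \stackrel{\pi'}\leftarrow X'$ be a flop of manifolds. By this we mean that $\pi$ and $\pi'$ are projective modifications which are isomorphisms in codimension one, and that the proper transform of some $\pi$-ample line bundle is $\pi'$-anti-ample. Assume that $\pi$ and $\pi'$ are isomorphisms outside the union of two disjoint closed analytic subsets $\Sigma_1$ and $\Sigma_2$ of $\bar X$. Glue $X$ over $\bar X \setminus \Sigma_2$ with $X'$ over $\bar X \setminus \Sigma_1$. This gives a manifold $Z$ which is proper over $\bar X$.

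\begin{Lem}
Let $C_1$ and $C_2$ be homologous non-zero effective compact $1$-cycles on $X$, such that $\pi(C_i)$ is a finite subset of $\Sigma_i$. Assume that the fibers of $\pi$ which meet $C_2$ are projective spaces. Then $Z \to \bar X$ is not projective.
\end{Lem}

{\em Proof}. Suppose that $Z$ has a relatively ample line bundle, and let $\mathcal L$ be its proper transform on $X$. Then $(\mathcal L . C_2) = (\mathcal L . C_1) > 0$. So $\mathcal L$ is ample on the fiber over some point $b \in \pi(C_2)$, and hence it is $\pi$-ample near $b$. Its proper transform on $X'$ is also relatively ample near $b$. Thus, near $b$, both $X$ and $X'$ are the Proj of $\bigoplus_m \pi_*\mathcal L^m$. This contradicts the definition of a flop, since the fiber over $b$ contains a curve. Q.E.D.

\begin{Thm}
Let $G$ be of type $E_8$, let $L$ be of type $A_4 + A_2$, and let $Y$ be the variety of {\rm [Na 1]}, that is, $A$ is a point and $S = \z$. Let $e$ be a nilpotent element of type $E_8(a_7)$.

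(1) There is a point $y \in Y$ over $(0,e)$ such that the germ $(Y,y)$ has a crepant resolution which is not projective.

(2) The normalization of the Slodowy slice at $e$ in the closure of the orbit $D_5 + A_2$, which has dimension $6$, has a proper algebraic crepant resolution which is not projective.
\end{Thm}

{\em Proof}. We number the simple roots as follows.
$$ \begin{array}{ccccccccccccc}
\alpha_1 & - & \alpha_3 & - & \alpha_4 & - & \alpha_5 & - & \alpha_6 & - & \alpha_7 & - & \alpha_8 \\
 & & & & | & & & & & & & & \\
 & & & & \alpha_2 & & & & & & & &
\end{array} $$
Let $P$ be the standard parabolic subgroup whose Levi factor omits $\alpha_2$ and $\alpha_6$. We may take this Levi factor as $L$. Let $Q = MU$ be the one which omits only $\alpha_2$. Then $\m = \z(\m) \oplus \mathfrak{sl}_8$ and $\dim U = 92$. Let $P' \subset Q$ be the other parabolic subgroup with Levi factor $L$. By [Na 1], Lemma 1.4, the diagram
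$$ X_P \stackrel{\pi}\to X_Q \leftarrow X_{P'} $$
is a flop.
\vspace{0.12cm}

{\em The exceptional locus}. The group $P \cap M$ is the stabilizer of a $5$-plane in $\C^8$. The map $X^M_{P \cap M} \to \z \times \m$ is injective over $\z \setminus \z(\m)$. Over $\z(\m)$, the $\mathfrak{sl}_8$-component $x$ of a point of the image satisfies $x^2 = 0$ and has rank $r \leq 3$. The fiber is the Grassmannian of the $5$-planes lying between $\mathrm{Im}(x)$ and $\mathrm{Ker}(x)$. It is a point for $r = 3$, and it is $\PP^3$ for $r = 2$. For $P'$ the same holds with $3$-planes. As these fibers are connected, $X_Q \to G/Q \times \z \times \g$ is injective.

So the flop is an isomorphism outside the locus $\Sigma \subset X_Q$, lying over $\z(\m)$, where $r \leq 2$. Over $0 \in \z$, the locus of rank $r$ is $G$-stable of dimension $184 + 2r(8-r)$. This number is $208$ for $r = 2$, and it is smaller for $r < 2$. The orbit of $e$ has dimension $208$ ([C-M], 8.4). Hence $\Sigma$ has only finitely many points over $(0,e)$, and the fiber of $\pi$ over each of them is $\PP^3$.
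\vspace{0.12cm}

{\em A threefold in the Springer fiber}. Grade $\g = \bigoplus \g(i)$ by the coefficient of $\alpha_5$. The Levi subgroup $G(0)$ has type $A_3 + A_4$. As a module over its derived group,
$$ \g(1) = \mathrm{Hom}(E, \wedge^2 B^*), \qquad \dim E = 4, \quad \dim B = 5. $$
We have $\dim \g(0) = \dim \g(1) = 40$. This is the distinguished grading of type $E_8(a_7)$, so we may take for $e$ a general element of $\g(1)$ ([C-M], 8.2 and 8.4).

The roots $\alpha_6$ and $\alpha_2$ are end vertices of $A_3$ and $A_4$. So $G(0) \cap P$ is the stabilizer of a line or a hyperplane in $E$, and of a line or a hyperplane in $B$. The coinvariants of its unipotent radical in $\g(1)$ form an irreducible module. Their dimension is the product of $1$ or $3$ with $4$ or $6$, respectively. They map onto
$$ \g(1)/(\g(1) \cap n(\p)) \cong \g(1) \cap \l, $$
which has dimension $4$. Hence both subspaces are lines, say $\C a_0$ and $\C b_0$, and $\g(1) \cap n(\p)$ consists of the $e'$ with $e'(a_0)(b_0, \cdot) = 0$. It follows that
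$$ \Gamma := \{([a],[b]) \in \PP(E) \times \PP(B) ;\; e(a)(b,\cdot) = 0\} \subset G(0)/(G(0) \cap P) $$
is contained in the fiber of $X_P$ over $(0,e)$. The map $G/P \to G/Q$ restricts to the projection to $\PP(B)$. So two points of $\Gamma$ have the same image in $X_Q$ if and only if they have the same component $[b]$.

The forms of rank $2$ make up a Grassmannian of codimension $3$ and degree $5$ in $\PP(\wedge^2 B^*)$. Its ideal is generated by the five components of $\beta \wedge \beta \in \wedge^4 B^* \cong B$. When $\beta$ has rank $4$, the vector $\beta \wedge \beta$ spans its kernel. As $e$ is general, it embeds $\PP(E)$ as a linear space which meets the Grassmannian transversally in five points $a_1, \dots, a_5$. So $\Gamma$ contains the closure of the graph of $a \mapsto e(a) \wedge e(a)$, and this closure is the blow-up $\tilde{\PP}$ of $\PP(E)$ at the five points. (Its image in $\PP(B)$ is the Segre cubic.)
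\vspace{0.12cm}

{\em The two cycles}. On the line through $a_i$ and $a_j$ we have
$$ e(sa_i + ta_j) \wedge e(sa_i + ta_j) = 2st\; e(a_i) \wedge e(a_j). $$
The vector $b_{ij} := e(a_i) \wedge e(a_j)$ is non-zero, since the line does not lie in the Grassmannian. So the line contains no third point $a_k$, and its proper transform $\ell_{ij} \subset \tilde{\PP}$ is contracted by $\pi$ to a point of $\Sigma$. We denote this point by $b_{ij}$ as well.

For distinct $i,j,k$ we have $b_{ij} \neq b_{ik}$. Otherwise, for some $b$, the map $E \to (B/\C b)^*$, $a \mapsto e(a)(b,\cdot)$, would have rank at most $1$. For a fixed $[b]$ this is a condition of codimension $9$ on $e$, while $[b]$ varies in dimension $4$.

Let $\ell$ be the class of a general line in $\tilde{\PP}$, and let $\epsilon_i$ be the class of a line in the exceptional plane over $a_i$. Then $[\ell_{ij}] = \ell - \epsilon_i - \epsilon_j$. Therefore the cycles
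$$ C_1 := \ell_{12} + \ell_{34}, \qquad C_2 := \ell_{13} + \ell_{24} $$
are homologous in $\tilde{\PP}$, and their images in $\Sigma$ are disjoint.
\vspace{0.12cm}

(1): The connected variety $\tilde{\PP}$ maps to one point $y \in Y$. The proper map $\Sigma \to Y$ has a finite fiber over $y$. So, over a small neighborhood $N$ of $y$, the set $\Sigma$ is a disjoint union of closed analytic sets $\Sigma_1 \supset \pi(C_1)$ and $\Sigma_2 \supset \pi(C_2)$. The glued manifold $Z$ is a crepant resolution of $N$. By Lemma 3.1, it is not projective over any neighborhood of $y$.

(2): The orbit $D_5 + A_2$ is even, and its Jacobson-Morozov parabolic subgroup has a Levi factor conjugate to $L$ ([C-M], 8.4). The Stein factorization of a Springer map depends only on the Levi factor ([Na 1], Observation 1). So $T^*(G/P)$ and $T^*(G/P')$ both resolve the closure of this orbit, which has dimension $214$. Restrict the flop to $0 \in \z$ and to the preimage of the Slodowy slice at $e$. By transversality we get a flop between two crepant resolutions of the normalized slice. Every nilpotent orbit which meets the slice outside $e$ has dimension greater than $208$. So $\Sigma$ restricts to a finite set, and the gluing can be done in the Zariski topology. Lemma 3.1 applies with the same cycles. Q.E.D.
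\vspace{0.2cm}

Finally, over a base which is not a cone, the modifications of Theorem 2.5 need not be globally projective. The multiplicative Grothendieck-Springer family shows how this happens.

\begin{Exam}
Let $G$ be simple and simply connected, and put $\mathcal Y := G \times_{T/W} T$. {\em If $G = Sp(2n)$ with $n \geq 1$, then $\mathcal Y$ has exactly $2\,\sharp W$ crepant resolutions, and half of them are not projective. For all other $G$ it has exactly $\sharp W$, and all are projective.}

For $t \in T$, the centralizer $H := Z_G(t)$ is connected and reductive. Let $S \subset \ft$ be a small ball around $0$. As in Lemma 0.1, the map $[g,s,x] \mapsto (g\,t\exp(x)\,g^{-1},\, t\exp(s))$ identifies $G \times^H (S \times_{\ft/W_H} \h)$ with the part of $\mathcal Y$ over $t\exp(S)$. We apply Theorem 2.5 and Theorem 2.6 (4) to each $H$. They show that the crepant resolutions of $\mathcal Y$ correspond to the families of Borel subgroups $T \subset B_t \subset Z_G(t)$ with $B_{t'} = B_t \cap Z_G(t')$ for $t'$ near $t$. The last condition says that the sign of each root $\alpha$ with respect to $B_t$ is locally constant on $\mathrm{Ker}(\alpha)$.

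The group $\mathrm{Ker}(\alpha)$ is connected unless $\alpha$ is divisible in the weight lattice, that is, unless $\alpha$ is a long root of $Sp(2n)$. So, for the other groups, the family is determined by $B := B_1$, and the resolution is the projective one, $G \times^B B$.

For $Sp(2n)$, the kernel of a long root has two components, one through $1$ and one through $-1$. The family is then determined by the pair $(B_1,B_{-1})$, and these two groups have the same positive short roots. Every such pair occurs. Indeed, $Z_G(t)$ is a product of general linear groups and of the two symplectic groups of the eigenspaces for $1$ and $-1$. We use $B_{-1}$ on the last factor and $B_1$ on the others. Given $B_1 = B$, there are two choices for $B_{-1}$, namely $B$ and $s_\alpha(B)$, where $\alpha$ is the long simple root.

The first choice gives $G \times^B B$. The second is obtained from it by flopping over only one component of $\mathrm{Ker}(\alpha)$. The contracted lines over $1$ and over $-1$ have the same image in $G/B$. They are homologous, because $G \times^B B \to G/B \times T$ is a homotopy equivalence. By Lemma 3.1, this resolution is not projective.
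\end{Exam}

{\bf Problem}: {\em For which simple Lie algebras $\g$ is every crepant modification of every germ $(Y,y)$ projective?}

Theorem 3.2 excludes $E_8$. We have not determined the full list.

\end{document}
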